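\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\MC}{\mathring M^{2,2}_{\mathcal C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Global weak solutions to the Navier-Stokes equations under an Osgood condition on the initial energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional Navier-Stokes equations have a global suitable weak solution whenever the divergence-free initial datum satisfies $\int_1^{|x|}\|u_0\|_{L^2(B(x,r))}^{-1}\,dr\to\infty$ as $|x|\to\infty$. Finite sums of such functions are also allowed, as are perturbations of bounded smooth flows by them. This contains the existence theorem of Bradshaw, Kukavica, and Tsai, in which the energy in a ball of radius $R$ must be $o(R^2)$, and those of Lemari\'e-Rieusset and of Kwon and Tsai. It also covers large data without decay or symmetry whose energy grows like $R^2(\log R)^2$. The proof is an energy estimate with a weight built from the dissipation of the solution.
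\end{abstract}

\section{Introduction}

We study the initial value problem for the Navier-Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
on $\R^3\times(0,\infty)$, with a divergence-free datum $u_0$ whose kinetic energy is only locally finite.

For $u_0\in L^2$, a global weak solution was found by Leray \cite{Le}. Lemari\'e-Rieusset \cite{LR} extended the theory to the space $L^2_\uloc$, with norm $\sup_x\|f\|_{L^2(B(x,1))}$; see also \cite{KS}. His solutions are local in time in general. They are global if $u_0$ lies in the subspace $E^2$ defined by $\|f\|_{L^2(B(x,1))}\to0$ as $|x|\to\infty$.

We use the notion of solution from \cite{BK,BKT}, which asks for no uniformity in space. Write $B_R=B(0,R)$ and $K_{ij}(y)=\partial_i\partial_j(4\pi|y|)^{-1}$, and let $R_i$ be the Riesz transforms. If $Q$ is a cube with center $x_Q$, let $Q^*$ and $Q^{**}$ be its concentric dilates by $4/3$ and $5/3$. For a matrix field $g$ and $x\in Q^*$, put
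\[
G^Qg(x)=R_iR_j(g_{ij}\one_{Q^{**}})(x)+\int_{y\notin Q^{**}}\bigl(K_{ij}(x-y)-K_{ij}(x_Q-y)\bigr)g_{ij}(y)\,dy .
\]

\begin{definition}[Local energy solutions]\label{def.les}
A pair $(u,p)$ is a global local energy solution with datum $u_0\in L^2_\loc$ if, for all $T,R>0$,
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2(B_R))\cap L^2(0,T;H^1(B_R))$,
\item $p\in L^{3/2}(B_R\times(0,T))$, and \eqref{NSE} holds in distributions,
\item $u(t)\to u_0$ in $L^2(B_R)$ as $t\to0^+$,
\item the local energy inequality of \cite{CKN},
\[
2\iint|\nabla u|^2\varphi\le\iint|u|^2(\partial_t\varphi+\Delta\varphi)+\iint(|u|^2+2p)\,u\cdot\nabla\varphi,
\]
holds for all $0\le\varphi\in C_c^\infty(\R^3\times(0,\infty))$,
\item $t\mapsto u(t)$ is weakly continuous from $[0,T]$ to $L^2(B_R)$,
\item for each cube $Q$ there is $p_Q\in L^{3/2}(0,T)$ with $p-p_Q=G^Q(u\otimes u)$ on $Q^*\times(0,T)$.
\end{enumerate}
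\end{definition}

Bradshaw, Kukavica, and Tsai \cite{BKT} constructed such solutions for data in a space $\MC$. By \cite[Lemma 2.1]{BKT}, it consists of the $f\in L^2_\loc$ with
\begin{equation}\label{BKTcond}
\lim_{R\to\infty}\frac1{R^2}\int_{B_R}|f|^2\,dx=0 .
\end{equation}
This includes the data of \cite{BT}, where \eqref{BKTcond} is assumed uniformly in the center of the ball, and the weighted spaces of \cite{FL}. Bradshaw, Chernobai, and Tsai \cite{BCT} treated spaces $\mathring F^2_{\alpha,\lambda}$ intermediate between $E^2$ and $\MC$, but the data in their global theorem still satisfy \eqref{BKTcond}. Balakrishna, Kukavica, and O\.za\'nski \cite{BKO} allowed very general covers of $\R^3$, and growth of the exact order $R^2$, locally in time.

Lemari\'e-Rieusset \cite{LR2} obtained global weak solutions for data in $L^p((1+|x|)^{-\gamma}dx)$, where $2<p<\infty$ and $0<\gamma<2$. He used a splitting in the manner of Calder\'on \cite{Ca}, which places these spaces in $\MC+E^2$. In another direction, Kwon and Tsai \cite{KT} allowed non-decaying data in $E^2+L^3_\uloc$ whose oscillation on unit balls tends to zero at infinity. The recent preprint \cite{CH} concerns smooth solutions for data of infinite energy; its text was not available to us, and our comparisons do not include it.

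None of the global theorems described above applies to a general bounded datum supported in the slab $|x_3|\le1$. Such a datum does not decay, and its energy in $B_R$ is of order $R^2$. Our aim is to pass this threshold, with a condition that takes all scales into account at once.

\begin{definition}\label{def.X}
For $f\in L^2_\loc(\R^3)$ let
\[
If(x)=\int_1^{|x|}\frac{dr}{\|f\|_{L^2(B(x,r))}}\in[0,\infty].
\]
We write $f\in\cO$ if $If(x)\to\infty$ as $|x|\to\infty$. We write $f\in X$ if $f$ is measurable and $|f|\le|f_1|+\dots+|f_N|$ for some $N$ and some $f_1,\dots,f_N\in\cO$.
\end{definition}

Our main result is the following.

\begin{theorem}[Global existence]\label{thm.main}
For every divergence-free $u_0\in X$, the Navier-Stokes equations have a global local energy solution with datum $u_0$.
\end{theorem}

The scales $r\sim|x|$ alone show that $\MC\subset\cO$, and the scales $r\sim1$ alone show that $E^2\subset\cO$. Hence $X$ contains $\MC+E^2$. The integral can also diverge although no single dyadic scale contributes much, and then we obtain new data. The next theorem is the translation invariant case, in which the solution stays in $L^2_\uloc$.

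\begin{theorem}[Uniformly local solutions]\label{thm.uloc}
Let $u_0\in L^2_\uloc$ be divergence-free, and assume that
\begin{equation}\label{unif}
\int_1^\infty\frac{dr}{\sup_x\|u_0\|_{L^2(B(x,r))}}=\infty .
\end{equation}
Then there is a global local energy solution with datum $u_0$ such that, for every $T<\infty$,
\[
\sup_{x\in\R^3}\Bigl(\sup_{0\le t\le T}\int_{B(x,1)}|u|^2+\int_0^T\!\!\int_{B(x,1)}|\nabla u|^2\Bigr)<\infty .
\]
\end{theorem}

Condition \eqref{unif} holds if $\sup_x\int_{B(x,r)}|u_0|^2\le Cr^2(\log r)^2$ for $r\ge2$, however large $C$ is. The corresponding hypothesis in \cite{BT} is $o(r^2)$.

We can also add a bounded flow. For a matrix field $g\in L^{3/2}_\loc$ with $\int|g|(1+|y|)^{-4}dy<\infty$, let
\[
\Pi g(x)=-\tfrac13g_{ii}(x)+\mathrm{p.v.}\!\int\bigl(K_{ij}(x-y)-K_{ij}(y)\one_{|y|>1}\bigr)g_{ij}(y)\,dy .
\]
A \emph{background flow} is a smooth divergence-free field $v$ on $\R^3\times[0,\infty)$ with two properties for every $T<\infty$. First, $v$ and each of its derivatives are bounded on $\R^3\times[0,T]$. Second, the residual
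\begin{equation}\label{res}
F=\Delta v-\partial_tv-v\cdot\nabla v-\nabla\Pi(v\otimes v)
\end{equation}
satisfies $F_T^*:=\sup_{0\le t\le T}|F(\cdot,t)|\in X$. For exact solutions with pressure $\Pi(v\otimes v)$ we have $F=0$.

\begin{theorem}[Perturbations of bounded flows]\label{thm.back}
Let $v$ be a background flow, and let $u_0$ be divergence-free with $u_0-v(\cdot,0)\in X$. Then there is a global local energy solution with datum $u_0$.
\end{theorem}

Theorem~\ref{thm.main} is the case $v=0$. Theorem~\ref{thm.back} also covers the data of \cite{KT}, as well as mixing layers with an arbitrary $L^2_\uloc$ structure inside the layer. We do not settle global existence for all bounded data, since every $f\in X$ has energy $o(R^3)$ in $B_R$. Nor do we treat all data with energy $O(R^2)$ in balls centered at the origin. We do not know whether our condition is sharp.

The condition is motivated by the following heuristic. A vortex of unit size and energy $e$ moves at speed $e^{1/2}$. Thus $Iu_0(x)$ is the time needed to travel from $x$ to the origin for a vortex which, at distance $r$ from $x$, carries all the energy of $B(x,r)$.

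In the proof, the fixed cover of \cite{BKT} is replaced by one that depends on the solution. A stopping time argument gives a length $\rho(x)$ above which the dissipation has small density near $x$. We test the equation with the weight $\phi=e^{-d}$, where $d$ is the distance to the origin in a metric proportional to $\rho^{-2}|dx|$. Up to additive constants, three inequalities then form a closed loop:
\begin{enumerate}
\item[(i)] $\int\phi\,dx$ is controlled by the weighted dissipation (Lemma~\ref{lem.stop});
\item[(ii)] the weighted dissipation is controlled by the weighted initial energy and a small multiple of $\int\phi\,dx$ (proof of Theorem~\ref{thm.apriori});
\item[(iii)] the weighted initial energy is at most an arbitrarily small multiple of $\int\phi\,dx$ (Lemma~\ref{lem.absorb}).
\end{enumerate}

Several ingredients have precedents. Exponential weights defined by a conformal distance go back to Agmon \cite{Ag}, and Shen \cite{Sh} combined them with a critical radius attached to a measure. Tao \cite{Tao} used Lipschitz cutoffs that depend on the solution in local enstrophy estimates. Lemma~\ref{lem.absorb} was suggested by branched transport, where two is the critical dimension for the cost exponent $1/2$; see \cite{DS}. Perturbing around a regular part of the datum is as in \cite{Ca,KT}. No result from these papers is used in the proofs.

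Section~\ref{sec.data} treats the space $X$ and the weights. The a priori bounds are proved in Section~\ref{sec.apriori}, and the solutions are constructed in Section~\ref{sec.constr}. Section~\ref{sec.ex} contains the proof of Theorem~\ref{thm.uloc} and the examples.

\section{The space of initial data}\label{sec.data}

The symbols $\lesssim$ and $\sim$ hide absolute constants. We write $m(x,r)=\int_{B(x,r)}|f|^2$, and an integral $\int_a^b$ with $b\le a$ is zero.

We use Vitali's lemma in the following form. A family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius. In particular, given bounded radii $r_x>0$ for $x\in E$, there are $x_j\in E$ such that the balls $B(x_j,r_{x_j})$ cover $E$ and the balls $B(x_j,r_{x_j}/5)$ are disjoint.

\subsection{Inclusions and approximation}

\begin{lemma}\label{lem.incl}
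A function $f\in L^2_\loc$ belongs to $\cO$ if it satisfies \eqref{unif}, or if there are radii $r_x\in[2,|x|]$ with $r_x^{-2}m(x,r_x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, $If(x)\ge(r_x-1)\,m(x,r_x)^{-1/2}$.
\end{proof}

Taking $r_x=2$ gives $E^2\subset\cO$, and taking $r_x=|x|$ gives $\MC\subset\cO$. Taking $r_x=|x|^\alpha/8$ gives the spaces $\mathring F^2_{\alpha,\lambda}$ of \cite{BCT} for $0<\alpha\le1$ and $0\le\lambda\le2$, without the additional vanishing condition imposed there.

Since $\int_1^\infty r^{-3/2}dr=2$, we have for $0<\Lambda<\infty$ that
\begin{equation}\label{small}
\int_1^{L}\frac{dr}{m(x,r)^{1/2}}\ge\frac\Lambda2
\quad\Longrightarrow\quad
m(x,r)\le\frac{16\,r^3}{\Lambda^2}\ \text{ for some }r\in[1,L].
\end{equation}

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\chi_n=\chi(\cdot/n)$ and $A_n=\{n\le|y|\le2n\}$, and let $\mathbb P$ be the Leray projection. For divergence-free $f\in L^2_\loc$ we have $\mathbb P(\chi_nf)=\chi_nf-\nabla\Delta^{-1}(f\cdot\nabla\chi_n)$. Therefore
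\begin{equation}\label{Zn}
|\mathbb P(\chi_nf)-\chi_nf|\lesssim Z_nf,\qquad Z_nf(x):=\frac1n\int_{A_n}\frac{|f(y)|}{|x-y|^2}\,dy .
\end{equation}

\begin{lemma}\label{lem.approx}
If $f\in X$, then $\|Z_nf\|_{L^2_\uloc}\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $f\in\cO$. Let $f_n=f\one_{A_n}$ and $\Lambda_n=\min\{n,\inf_{|y|\ge n}If(y)\}$, so that $\Lambda_n\to\infty$. We claim that, for large $n$,
\begin{equation}\label{growth}
\|f_n\|_{L^2(B(x,r))}\lesssim\Lambda_n^{-1}(r^{3/2}+n),\qquad x\in\R^3,\quad r\ge1 .
\end{equation}
Suppose that some $y\in A_n\cap B(x,r)$ has $\int_1^{2r}m(y,r')^{-1/2}dr'<\Lambda_n/2$. Since $B(x,r)\subset B(y,2r)$,
\[
\frac{\Lambda_n}2\le\int_{2r}^{|y|}\frac{dr'}{m(y,r')^{1/2}}\le\frac{2n}{m(x,r)^{1/2}},
\]
and \eqref{growth} follows. Otherwise \eqref{small} gives, for each $y\in A_n\cap B(x,r)$, a radius $r_y\le2r$ with $m(y,r_y)\le16\Lambda_n^{-2}r_y^3$. Vitali's lemma then yields $\int_{B(x,r)}|f_n|^2\lesssim\Lambda_n^{-2}r^3$. This proves the claim.

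We now estimate $Z_nf$ on $B(x,1)$. By Young's inequality and \eqref{growth}, the part of the integral with $|y-x|<2$ has $L^2(B(x,1))$ norm $\lesssim\Lambda_n^{-1}$. For dyadic $r\in[2,n]$, the part with $r\le|y-x|<2r$ is pointwise
\[
\lesssim n^{-1}r^{-1/2}\|f_n\|_{L^2(B(x,2r))}\lesssim\Lambda_n^{-1}\bigl(r/n+r^{-1/2}\bigr),
\]
and the sum over $r$ is $\lesssim\Lambda_n^{-1}$. The part with $|y-x|\ge n$ is $\lesssim n^{-3/2}\|f_n\|_{L^2}\lesssim\Lambda_n^{-1}$.
\end{proof}

Note that \eqref{growth} also gives $\int_{B_R}|f|^2=o(R^3)$ for $f\in X$.

\subsection{Admissible weights}

\begin{definition}\label{def.weight}
Let $\ell\ge1$. A scale function with base $\ell$ is a bounded function $\rho\colon\R^3\to[\ell,\infty)$ with $|\rho(x)-\rho(y)|\le|x-y|/100$. Its distance and its weight are
\[
d(x,y)=\inf_\gamma\int_\gamma\frac{\ell}{\rho^2}\,d\tau,\qquad \phi(x)=e^{-d(x,0)},
\]
where $\gamma$ ranges over rectifiable curves from $x$ to $y$ and $\tau$ is arclength. A weight is admissible if it arises in this way from some $\ell$ and $\rho$.
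\end{definition}

The function $\ell\rho^{-2}$ is continuous and lies between two positive constants. Hence minimizing curves exist, and $\phi$ decays exponentially. Also $0<\phi\le1=\phi(0)$, and $|\nabla\phi|\le\ell\rho^{-2}\phi$ almost everywhere. Integrating along a segment, we find that
\begin{equation}\label{flat}
\rho(y)\sim\rho(x),\qquad d(x,y)\lesssim\frac\ell{\rho(x)}\le1,\qquad\phi(y)\sim\phi(x)\qquad\text{if }|y-x|\le50\rho(x).
\end{equation}
In particular $\phi$ is comparable to a constant on each unit ball, so
\begin{equation}\label{ulocw}
\int\phi|f|^2\,dx\lesssim\|f\|_{L^2_\uloc}^2\int\phi\,dx .
\end{equation}

\begin{lemma}\label{lem.tube}
Let $\gamma\colon[0,L]\to\R^3$ be a minimizing curve parametrized by Euclidean arclength, and let $\rho_\tau=\rho(\gamma(\tau))$. Then, for every measurable $g\ge0$,
\[
\int_0^L\frac1{\rho_\tau}\int_{B(\gamma(\tau),\rho_\tau)}g(y)\,dy\,d\tau\lesssim\int g\,dy .
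\]
\end{lemma}

\begin{proof}
Fix $y$ and let $S=\{\tau:|y-\gamma(\tau)|<\rho_\tau\}$. For $\tau\in S$, \eqref{flat} gives $\rho_\tau\sim\rho(y)$ and $d(\gamma(\tau),y)\lesssim\ell/\rho(y)$. If $S$ is not empty, minimality implies
\[
|S|\frac{\ell}{\rho(y)^2}\lesssim\int_{\inf S}^{\sup S}\frac\ell{\rho_\tau^2}\,d\tau=d\bigl(\gamma(\inf S),\gamma(\sup S)\bigr)\lesssim\frac\ell{\rho(y)} .
\]
Thus $\int_S\rho_\tau^{-1}d\tau\lesssim1$, and we conclude by Tonelli's theorem.
\end{proof}

The next lemma is the main use of the hypothesis on the datum. Its constants do not depend on the weight.

\begin{lemma}\label{lem.absorb}
Let $f\in L^2_\loc$ and $48\le\Lambda<\infty$. For every admissible weight $\phi$,
\begin{equation}\label{absorb1}
\int_{\{If\ge\Lambda\}}\phi|f|^2\,dx\lesssim\frac1\Lambda\int\phi\,dx .
\end{equation}
Consequently, if $f\in X$ and $\delta>0$, there is $A<\infty$ such that all admissible weights satisfy
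\begin{equation}\label{absorb2}
\int\phi|f|^2\,dx\le\delta\int\phi\,dx+A .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{If\ge\Lambda\}$ is contained in $S_1\cup S_2$, where
\[
S_1=\Bigl\{x:\int_1^{6\rho(x)}\frac{dr}{m(x,r)^{1/2}}\ge\frac\Lambda2\Bigr\},\qquad
S_2=\Bigl\{x:\int_{6\rho(x)}^{|x|}\frac{dr}{m(x,r)^{1/2}}\ge\frac\Lambda2\Bigr\}.
\]
For $x\in S_1$, \eqref{small} gives $r_x\le6\rho(x)$ with $m(x,r_x)\le16\Lambda^{-2}r_x^3$. By Vitali's lemma and \eqref{flat},
\[
\int_{S_1}\phi|f|^2\lesssim\Lambda^{-2}\sum_j\phi(x_j)r_{x_j}^3\lesssim\Lambda^{-2}\int\phi .
\]

To treat $S_2$, we introduce
\[
H(m,a)=\frac{a}{m^{1/2}(a^2+m)},\qquad
W(x)=\int H\bigl(m(y,|x-y|),\rho(y)^2\bigr)\phi(y)\,dy ,
\]
with $H(0,a)=\infty$ and $0\cdot\infty=0$. The function $H$ decreases in $m$, and $\int_0^\infty H(m,a)\,dm=\pi$ for every $a>0$. For fixed $y$, the function $r\mapsto m(y,r)$ is non-decreasing and locally absolutely continuous. Polar coordinates centered at $y$ therefore give
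\[
\int H\bigl(m(y,|x-y|),a\bigr)|f(x)|^2\,dx=\int_0^\infty H(m(y,r),a)\,\partial_rm(y,r)\,dr\le\pi .
\]
Hence $\int W|f|^2\le\pi\int\phi$. To prove \eqref{absorb1}, it remains to show that
\begin{equation}\label{pointwise}
\Lambda\phi(x)\lesssim W(x),\qquad x\in S_2 .
\end{equation}

Let $\gamma$ be a minimizing curve from $x\in S_2$ to $0$, parametrized by arclength. Its length is at least $|x|$. Set
\[
a_\tau=\rho_\tau^2,\qquad m_\tau=m(x,6\tau),\qquad\sigma(\tau)=\int_0^\tau\frac{\ell}{a_{\tau'}}\,d\tau' ,
\]
so that $\phi(\gamma(\tau))=e^{\sigma(\tau)}\phi(x)$. Suppose that $\tau\ge\rho(x)$ and $y\in B(\gamma(\tau),\rho_\tau)$. Then $|y-x|\le\tau+\rho(x)+\tau/100\le3\tau$, and so $m(y,|x-y|)\le m_\tau$. By \eqref{flat}, the integrand of $W(x)$ at $y$ is $\gtrsim H(m_\tau,a_\tau)e^{\sigma(\tau)}\phi(x)$. Lemma~\ref{lem.tube} now gives
\begin{equation}\label{Wlower}
\phi(x)\int_{\rho(x)}^{|x|}e^{\sigma(\tau)}a_\tau H(m_\tau,a_\tau)\,d\tau\lesssim W(x).
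\end{equation}
For $m,\sigma\ge0$ and $a>0$ we have
\begin{equation}\label{elem}
m^{-1/2}\le2e^\sigma aH(m,a)+e^{-\sigma/2}a^{-1}.
\end{equation}
Indeed, the first term on the right is at least $m^{-1/2}$ if $m\le e^\sigma a^2$, and the second one is otherwise.

We integrate \eqref{elem} along $\gamma$ over $\rho(x)\le\tau\le|x|$. Since $x\in S_2$, the integral of $m_\tau^{-1/2}$ is at least $\Lambda/12$. Since $\sigma'=\ell/a_\tau$, the integral of $e^{-\sigma/2}a_\tau^{-1}$ is at most $2/\ell\le2$. By \eqref{Wlower} we obtain $(\Lambda/12-2)\phi(x)\lesssim W(x)$, which is \eqref{pointwise}.

If $f\in\cO$, the set $\{If<\Lambda\}$ is bounded. As $\phi\le1$, \eqref{absorb2} holds with $A=\int_{\{If<\Lambda\}}|f|^2$ and $\Lambda$ large in terms of $\delta$. For $f\in X$, use $|f|^2\le N\sum_i|f_i|^2$.
\end{proof}

\section{A priori bounds}\label{sec.apriori}

Fix $T,M\ge1$ and a smooth divergence-free $v$ with $|v|+|\nabla v|\le M$ on $\R^3\times[0,T]$. Let $\eta\in C_c^\infty(B_1)$ be radial and non-negative with integral one. Put $\eta_r=r^{-3}\eta(\cdot/r)$, and let $Jw=\eta_\epsilon*w$ for some $0<\epsilon\le1$. We consider Leray's regularization of the equation for $w=u-v$,
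\begin{equation}\label{reg}
\partial_tw-\Delta w+(Jw+v)\cdot\nabla w+w\cdot\nabla v+\nabla P=F,\qquad\nabla\cdot w=0,\qquad w(0)=w_0 .
\end{equation}
In this section $w_0\in L^2(\R^3)$ and $F\in L^2(\R^3\times(0,T))$ are arbitrary divergence-free fields.

Since $J$ maps $L^2$ to $L^\infty$, the usual Picard iteration and $L^2$ energy estimate give a unique solution $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$, with $\partial_tw\in L^2(0,T;H^{-1})$. Its pressure is
\begin{equation}\label{gdef}
P=R_iR_jg_{ij},\qquad g=Jw\otimes w+v\otimes w+w\otimes v\in L^\infty(0,T;L^2).
\end{equation}
We attach to it the finite measures
\[
d\mu=\Bigl(|w_0|^2+\int_0^T|F|^2dt\Bigr)dx,\qquad
d\nu=d\mu+\Bigl(\int_0^T\bigl(|w|^2+|\nabla w|^2\bigr)dt\Bigr)dx .
\]
Constants denoted by $C$ in this section depend only on $T$ and $M$.

\subsection{Pressure estimate}

Given a scale function $\rho$, we split off the local average $\bar P(x)=(\eta_{\rho(x)}*P)(x)$.

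\begin{lemma}\label{lem.pressure}
Let $g\in L^2$, $P=R_iR_jg_{ij}$, and $B=B(x,\rho(x))$. Then $\bar P\in W^{1,\infty}(\R^3)$, and
\[
\|P-\bar P\|_{L^2(2B)}\lesssim\|g\|_{L^2(4B)},\qquad
\|\nabla\bar P\|_{L^\infty(2B)}\lesssim\int\frac{|g(y)|}{(\rho(x)+|x-y|)^4}\,dy .
\]
\end{lemma}

\begin{proof}
Write $P=P_1+P_2$, where $P_1=R_iR_j(g_{ij}\one_{4B})$. The function $P_2$ is harmonic in $4B$, and $B(x',\rho(x'))\subset4B$ for $x'\in2B$. By the mean value property, $P_2=\bar P_2$ on $2B$. Moreover $\|\bar P_1\|_{L^2(2B)}\lesssim\|P_1\|_{L^2}\lesssim\|g\|_{L^2(4B)}$. This proves the first inequality.

Next, $\eta_r*P=k_r^{ij}*g_{ij}$ with $k_r^{ij}=r^{-3}(R_iR_j\eta)(\cdot/r)$. The kernel $R_iR_j\eta$ is smooth, and $k^{ij}_r(z)=K_{ij}(z)$ for $|z|\ge r$ because $\eta$ is radial. Hence
\[
|\nabla k_r^{ij}(z)|+|\partial_rk_r^{ij}(z)|\lesssim(r+|z|)^{-4}.
\]
The second inequality follows from the chain rule and \eqref{flat}. Since $\rho\ge1$, the Cauchy--Schwarz inequality also gives $|\bar P|+|\nabla\bar P|\lesssim\|g\|_{L^2}$.
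\end{proof}

\subsection{Choice of the weight}

\begin{lemma}\label{lem.stop}
Let $\nu$ be a finite measure on $\R^3$, and let $\ell\ge1$ and $h>0$. There is a scale function $\rho$ with base $\ell$ such that
\begin{equation}\label{light}
\nu(B(x,r))\le hr^3\qquad\text{whenever }r\ge\rho(x),
\end{equation}
and whose weight satisfies
\begin{equation}\label{volume}
h\int\phi\,dx\lesssim\int\phi\,d\nu+h\ell^3 .
\end{equation}
\end{lemma}

\begin{proof}
Call $B(y,r)$ heavy if $r\ge\ell$ and $\nu(B(y,r))\ge hr^3$. Heavy balls have bounded radii, so
\[
\rho(x)=\max\Bigl\{\ell,\ \sup_{B(y,r)\text{ heavy}}\Bigl(r-\frac{|x-y|}{100}\Bigr)\Bigr\}
\]
is a scale function. A ball $B(x,r)$ with $r>\rho(x)$ is not heavy, which gives \eqref{light}.

If $B(y,r)$ is heavy, then $r\le\rho(y)$, and thus $\phi\sim\phi(y)$ on $B(y,r)$. Apply Vitali's lemma to the heavy balls, and call the selected ones $B(y_j,r_j)$. They are finite in number because $\nu$ is finite, and
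\begin{equation}\label{heavysum}
h\sum_j\phi(y_j)r_j^3\lesssim\int\phi\,d\nu .
\end{equation}

Let $\Omega=\{\rho>\ell\}$ and $z\in\Omega$. There is a heavy ball $B(y,r)$ with $r-|z-y|/100>\ell$. Along the segment from $y$ to $z$ we obtain
\[
d(y,z)\le\int_0^{|z-y|}\frac{\ell\,d\tau}{(r-\tau/100)^2}\le100 .
\]
The ball $B(y,r)$ meets some $B(y_j,r_j)$ with $r_j\ge r/2$. Hence $\phi(z)\sim\phi(y)\sim\phi(y_j)$, and $z$ lies in $D_j=\overline{B(y_j,203r_j)}$. By continuity, every $z\in\overline\Omega$ lies in some $D_j$ for which $\phi(z)\lesssim\phi(y_j)$.

Now let $x\in\R^3$. Follow a minimizing curve from $x$ to $0$ up to its first point $z$ in $\overline\Omega\cup\{0\}$. Before that point $\rho=\ell$, so $\phi(x)\le e^{-|x-z|/\ell}\phi(z)$. Therefore
\[
\phi(x)\lesssim e^{-|x|/\ell}+\sum_j\phi(y_j)\,e^{-\operatorname{dist}(x,D_j)/\ell}.
\]
Since $r_j\ge\ell$, integration gives $\int\phi\lesssim\ell^3+\sum_j\phi(y_j)r_j^3$. With \eqref{heavysum}, this proves \eqref{volume}.
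\end{proof}

\subsection{Main estimate}

\begin{theorem}\label{thm.apriori}
There are $\delta>0$ and $C_*\ge1$, depending only on $T$ and $M$, with the following property. Let $w$ solve \eqref{reg}, and assume that, for some $A\ge0$,
\begin{equation}\label{hyp}
\int\phi\,d\mu\le\delta\int\phi\,dx+A\qquad\text{for all admissible weights }\phi .
\end{equation}
Then, for all $R\ge C_*(1+A)^{1/3}$,
\begin{equation}\label{apriori}
\int_0^T\!\!\int_{B_R}\bigl(|w|^2+|\nabla w|^2\bigr)\le R^3,\qquad
\sup_{0\le t\le T}\int_{B_R}|w|^2\le C_*R^4 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell\ge1$ and $0<h\le1$, to be chosen in Step 4. Constants do not depend on them until then. Let $\rho$ and $\phi$ be given by Lemma~\ref{lem.stop} for the measure $\nu$ of the solution, and set
\[
\Phi=|w|\bigl(|\nabla w|+|w|\,|Jw+v|+|P-\bar P|\bigr),\qquad\Psi=|w|\,|\nabla\bar P| .
\]

\emph{Step 1. The energy inequality.}
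Let $0\le\psi\in H^1\cap W^{1,\infty}$. Testing \eqref{reg} with $\psi w\in L^2(0,T;H^1)$ gives
\begin{align*}
\frac12\frac d{dt}\int\psi|w|^2+\int\psi|\nabla w|^2
&=\int\Bigl(-w_j\nabla w_j+\tfrac12|w|^2(Jw+v)+Pw\Bigr)\cdot\nabla\psi\\
&\quad+\int\psi\,(F-w\cdot\nabla v)\cdot w .
\end{align*}
Since $\psi\bar P\in H^1$ and $\nabla\cdot w=0$, we have $\int\bar Pw\cdot\nabla\psi=-\int\psi\,w\cdot\nabla\bar P$. By Gr\"onwall's inequality,
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int\psi|w|^2+\int\psi\,d\nu\le C\int\psi\,d\mu+C\int_0^T\!\!\int\bigl(\Phi|\nabla\psi|+\Psi\psi\bigr).
\end{equation}

\emph{Step 2. The fluxes on one ball.}
The quantity
\[
\beta=\sup_{x\in\R^3}\,\sup_{0\le t\le T}\ \rho(x)^{-2}\|w(t)\|_{L^2(B(x,\rho(x)))}
\]
is finite because $w\in C([0,T];L^2)$. Fix $x$, and write $r=\rho(x)$ and $B=B(x,r)$. By \eqref{flat}, a bounded number of balls $B(y,\rho(y))$ with $\rho(y)\sim r$ cover $2B$. Hence $\|w(t)\|_{L^2(2B)}\lesssim\beta r^2$.

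The embedding $H^1\subset L^4$ has a uniform constant on balls of radius at least one. Thus
\[
\|Jw\otimes w\|_{L^2(4B)}\le\|w\|_{L^4(5B)}^2\lesssim\|w\|_{H^1(5B)}^2 ,
\]
and Lemma~\ref{lem.pressure} yields
\[
\int_{2B}\Phi\,dy\le C\bigl(1+\|w\|_{L^2(2B)}\bigr)\|w\|_{H^1(5B)}^2 .
\]
Integrating in time and using \eqref{light}, we get
\begin{equation}\label{Phi}
\int_0^T\!\!\int_{2B}\Phi\le Chr^3(1+\beta r^2).
\end{equation}

The second inequality in Lemma~\ref{lem.pressure} gives $\|\nabla\bar P\|_{L^\infty(2B)}\le C(\Theta_1+\Theta_2)$, where
\[
\Theta_1(t)=\sum_{k\ge0}(2^kr)^{-4}\|w\|_{L^2(2^kB)}^2,\qquad
\Theta_2(t)=\sum_{k\ge0}(2^kr)^{-5/2}\|w\|_{L^2(2^kB)}
\]
come from the quadratic and the linear terms in \eqref{gdef}. By \eqref{light},
\[
\|\Theta_1\|_{L^1(0,T)}\lesssim h/r,\qquad\|\Theta_2\|_{L^2(0,T)}\lesssim h^{1/2}/r .
\]
We pair $\Theta_1$ with the bound $\|w\|_{L^\infty_tL^1(2B)}\lesssim\beta r^{7/2}$, and $\Theta_2$ with the bound $\|w\|_{L^2_tL^1(2B)}\lesssim h^{1/2}r^3$. As $r\ge1$, this gives
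\begin{equation}\label{Psi}
\int_0^T\!\!\int_{2B}\Psi\le Chr^3(\beta+r^{-1}).
\end{equation}

\emph{Step 3. The bound on $\beta$.}
In \eqref{energy}, take $0\le\psi\le1$ with $\psi=1$ on $B$, $\psi=0$ outside $2B$, and $|\nabla\psi|\le1/r$. By \eqref{light}, \eqref{Phi}, and \eqref{Psi},
\[
\sup_{0\le t\le T}\int_B|w|^2\le C\bigl(hr^3+hr^2(1+\beta r^2)+hr^3(\beta+r^{-1})\bigr)\le Ch(1+\beta)r^4 .
\]
Taking the supremum over $x$ gives $\beta^2\le Ch(1+\beta)$. Since $h\le1$ and $\beta$ is finite,
\begin{equation}\label{beta}
\beta\le Ch^{1/2}.
\end{equation}

\emph{Step 4. The weighted estimate.}
Cover $\R^3$ by balls $B(x_j,\rho_j)$, with $\rho_j=\rho(x_j)$, such that the balls $B(x_j,\rho_j/5)$ are disjoint. By \eqref{flat}, we have $\sum_j\phi(x_j)\rho_j^3\lesssim\int\phi$, and $|\nabla\phi|\lesssim\ell\rho_j^{-2}\phi(x_j)$ on $B(x_j,\rho_j)$. Using \eqref{Phi}--\eqref{beta} and $\rho_j\ge\ell$, we find
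\begin{align*}
\int_0^T\!\!\int\bigl(\Phi|\nabla\phi|+\Psi\phi\bigr)
&\le Ch\sum_j\phi(x_j)\rho_j^3\Bigl(\frac\ell{\rho_j^2}\bigl(1+h^{1/2}\rho_j^2\bigr)+h^{1/2}+\frac1{\rho_j}\Bigr)\\
&\le Ch\bigl(\ell^{-1}+\ell h^{1/2}\bigr)\int\phi\,dx .
\end{align*}
Set $h=\ell^{-4}$. Then \eqref{volume} and \eqref{energy} with $\psi=\phi$ give
\[
h\int\phi\,dx\le C\int\phi\,d\mu+\frac C\ell\,h\int\phi\,dx+Ch\ell^3 .
\]
We fix $\ell=\ell(T,M)$ so large that $C/\ell\le1/2$. Since $\int\phi\,dx$ is finite, it follows that
\[
\int\phi\,dx\le C_1\Bigl(\int\phi\,d\mu+1\Bigr),\qquad C_1=C_1(T,M).
\]
With $\delta=1/(2C_1)$, the assumption \eqref{hyp} yields $\int\phi\,dx\le2C_1(1+A)$. On the other hand, $\phi\sim1$ on $B_{\rho(0)}$ by \eqref{flat}. Therefore $\rho(0)\le C(1+A)^{1/3}$.

Let $R\ge\rho(0)$. The first bound in \eqref{apriori} follows from \eqref{light}. For the second, cover $B_R$ by balls $B(x_j,\rho_j)$ with $x_j\in B_R$ and with the balls $B(x_j,\rho_j/5)$ disjoint. Then $\rho_j\le2R$ and $\sum_j\rho_j^3\lesssim R^3$, so that $\int_{B_R}|w(t)|^2\le\beta^2\sum_j\rho_j^4\le CR^4$.
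\end{proof}

\section{Construction of global solutions}\label{sec.constr}

We first record some properties of $\Pi$. On $Q^*$, the difference $\Pi g-G^Qg$ equals the constant
\[
c_Q(g)=\int\bigl(K_{ij}(x_Q-y)\one_{y\notin Q^{**}}-K_{ij}(y)\one_{|y|>1}\bigr)g_{ij}(y)\,dy ,
\]
whose kernel is bounded by $C_Q(1+|y|)^{-4}$. Together with the Calder\'on--Zygmund inequality, this gives
\begin{equation}\label{Pi}
|c_Q(g)|+\|\Pi g\|_{L^{3/2}(Q)}\le C_Q\Bigl(\|g\|_{L^{3/2}(Q^{**})}+\int\frac{|g(y)|}{(1+|y|)^4}\,dy\Bigr).
\end{equation}
Moreover $-\Delta\Pi g=\partial_i\partial_jg_{ij}$, so the residual \eqref{res} is divergence-free. If $g\in L^2$, then $\Pi g$ and $R_iR_jg_{ij}$ differ by a constant.

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.back}]
Let $w_0=u_0-v(\cdot,0)$, and let $F$ be the residual \eqref{res}. Let $w^n$ be the global solution of \eqref{reg} with mollifier $J_n=\eta_{1/n}*$, datum $w_0^n=\mathbb P(\chi_nw_0)$, and force $F^n=\mathbb P(\chi_nF)$. Define $g^n$ by \eqref{gdef}. By \eqref{Zn} and Lemma~\ref{lem.approx}, for all $T$ and $R$,
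\[
w_0^n\to w_0\ \text{ in }L^2(B_R),\qquad F^n\to F\ \text{ in }L^\infty(0,T;L^2(B_R)).
\]

\emph{Uniform bounds.}
Fix $T\ge1$, let $M\ge1$ bound $|v|+|\nabla v|$ up to time $T$, and take $\delta$ from Theorem~\ref{thm.apriori}. The function $f=|w_0|+F_T^*$ belongs to $X$. By \eqref{Zn}, the measure $\mu_n$ of the $n$th problem satisfies
\begin{equation}\label{mun}
d\mu_n\le C_T\bigl(f^2+(Z_nf)^2\bigr)\,dx .
\end{equation}
By Lemma~\ref{lem.absorb}, there is $A$ with $C_T\int\phi f^2\le\frac\delta2\int\phi+A$ for all admissible $\phi$. By \eqref{ulocw} and Lemma~\ref{lem.approx}, there is $n_T$ with $C_T\int\phi(Z_nf)^2\le\frac\delta2\int\phi$ for all admissible $\phi$ and all $n\ge n_T$. Thus \eqref{hyp} holds, and Theorem~\ref{thm.apriori} gives
\begin{equation}\label{unifb}
\int_0^T\!\!\int_{B_R}\bigl(|w^n|^2+|\nabla w^n|^2\bigr)\le CR^3,\qquad\sup_{0\le t\le T}\int_{B_R}|w^n|^2\le CR^4
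\end{equation}
for $R\ge1$ and $n\ge n_T$. From here on, $C$ may depend on $T$, $u_0$, and $v$, but not on $n$ or $R$.

Interpolation between the two bounds shows that $\int_{B_R}|w^n|^2$ has $L^{3/2}(0,T)$ norm at most $C(R^3)^{2/3}(R^4)^{1/3}=CR^{10/3}$. The same is then true of $\int_{B_R}|g^n|$. Summing over dyadic annuli, we obtain
\begin{equation}\label{tail}
\Bigl\|\int_{|y|>R}\frac{|g^n(y,\cdot)|}{|y|^4}\,dy\Bigr\|_{L^{3/2}(0,T)}\le CR^{-2/3}.
\end{equation}

\emph{Compactness.}
By \eqref{unifb}, the sequence $w^n$ is bounded in $L^{10/3}(B_R\times(0,T))$. By \eqref{Pi} and \eqref{tail}, the pressures $\Pi g^n$ are bounded in $L^{3/2}(B_R\times(0,T))$. The equation then bounds $\partial_tw^n$ in $L^{3/2}(0,T;H^{-2}(B_R))$.

We apply the Aubin--Lions and Arzel\`a--Ascoli theorems and take a diagonal subsequence. This gives a field $w$, weakly continuous in time with values in each $L^2(B_R)$, such that for all $T$ and $R$
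\begin{align*}
w^n&\rightharpoonup w&&\text{in }L^2(0,T;H^1(B_R)),\\
w^n(t)&\rightharpoonup w(t)&&\text{in }L^2(B_R)\text{ for every }t\ge0,\\
w^n,\ J_nw^n&\to w&&\text{in }L^3(B_R\times(0,T)).
\end{align*}
Set $u=v+w$ and $p=\Pi(u\otimes u)$. Then $g^n\to u\otimes u-v\otimes v$ in $L^{3/2}(B_R\times(0,T))$, and the limit also satisfies \eqref{tail}. By \eqref{Pi} and \eqref{tail},
\[
p^n:=\Pi(v\otimes v+g^n)\to p\qquad\text{in }L^{3/2}(B_R\times(0,T)).
\]
Items 1 and 5 of Definition~\ref{def.les} hold, and item 6 holds with $p_Q=c_Q(u\otimes u)$.

\emph{The equation and the local energy inequality.}
By \eqref{res} and \eqref{reg}, the field $u^n=v+w^n$ solves
\[
\partial_tu^n-\Delta u^n+(v+J_nw^n)\cdot\nabla u^n+\nabla p^n=e^n,\qquad e^n=F^n-F+(J_nw^n-w^n)\cdot\nabla v .
\]
Here $e^n\to0$ in $L^2(B_R\times(0,T))$. Passing to the limit gives item 2.

Testing the same equation with $2\varphi u^n$, where $0\le\varphi\in C_c^\infty(\R^3\times[0,\infty))$, gives
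\begin{align*}
\int|u^n(t)|^2\varphi(t)+2\int_0^t\!\!\int|\nabla u^n|^2\varphi
&=\int|u^n(0)|^2\varphi(0)+\int_0^t\!\!\int\bigl(|u^n|^2(\partial_t\varphi+\Delta\varphi)+2\varphi\,e^n\cdot u^n\bigr)\\
&\quad+\int_0^t\!\!\int\bigl(|u^n|^2(v+J_nw^n)+2p^nu^n\bigr)\cdot\nabla\varphi .
\end{align*}
The right side converges, and the left side is weakly lower semicontinuous. So for every $t>0$,
\begin{align*}
\int|u(t)|^2\varphi(t)+2\int_0^t\!\!\int|\nabla u|^2\varphi
&\le\int|u_0|^2\varphi(0)+\int_0^t\!\!\int|u|^2(\partial_t\varphi+\Delta\varphi)\\
&\quad+\int_0^t\!\!\int(|u|^2+2p)\,u\cdot\nabla\varphi .
\end{align*}
This contains item 4. Choosing $\varphi$ independent of $t$ near $t=0$, we also get $\limsup_{t\to0^+}\int|u(t)|^2\varphi\le\int|u_0|^2\varphi$. Together with weak continuity and $u(0)=u_0$, this gives item 3.
\end{proof}

\section{Uniformly local bounds and examples}\label{sec.ex}

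\begin{proof}[Proof of Theorem~\ref{thm.uloc}]
By Lemma~\ref{lem.incl}, $u_0\in\cO$. We use the construction of Section~\ref{sec.constr} with $v=0$, so that $f=|u_0|$ in \eqref{mun}. Put $N(r)=\sup_x\|u_0\|_{L^2(B(x,r))}$ and fix $T\ge1$.

Given $\Lambda$, choose $R_0$ with $\int_1^{R_0}dr/N(r)\ge\Lambda$. Every translate $\tilde f$ of $f$ satisfies $I\tilde f\ge\Lambda$ outside $B_{R_0}$, and $\int_{B_{R_0}}\tilde f^2\le N(R_0)^2$. By \eqref{absorb1}, the constant $A$ in \eqref{absorb2} can therefore be taken the same for all translates. The norm $\|Z_nf\|_{L^2_\uloc}$ is also unchanged when $Z_nf$ is translated.

It follows that all the solutions $w^n(\cdot+x_0,\cdot)$, with $x_0\in\R^3$ and $n\ge n_T$, satisfy \eqref{hyp} with a single constant $A$. Theorem~\ref{thm.apriori} then bounds their energy and dissipation in $B_1$ independently of $x_0$ and $n$. These bounds pass to the limit.
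\end{proof}

The first example shows that Theorems~\ref{thm.main} and~\ref{thm.uloc} apply to data outside the earlier classes.

\begin{example}
Let $b\in C_c^\infty(B_{1/2})$ be divergence-free and nonzero, and let $S\subset\Z^3$ satisfy
\[
\sup_x\#(S\cap B(x,r))\le Cr^2(\log r)^2\quad(r\ge2),\qquad\limsup_{R\to\infty}R^{-2}\#(S\cap B_R)>0 .
\]
One may take $S=\Z^2\times\{0\}$. One may also take $S=\Z^2\times\{\lceil e^{\sqrt k}\rceil:k\ge1\}$, for which $\#(S\cap B_R)\sim R^2(\log R)^2$. For any choice of signs, $u_0=\sum_{z\in S}\pm b(\cdot-z)$ satisfies \eqref{unif}.

The oscillation of $u_0$ on unit balls does not tend to zero, so \cite{KT} does not apply. Nor is $u_0$ in $E^2+\MC$. Indeed, given such a decomposition, integration over the balls $B(z,1/2)$ with $z\in S\cap B_R$ would give
\[
\#(S\cap B_R)\le o\bigl(\#(S\cap B_R)\bigr)+o(R^2),
\]
contrary to the choice of $S$.
\end{example}

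For the remaining examples, let $\Gamma(y)=(4\pi|y|)^{-1}$. If $g$ is smooth and bounded together with its derivatives, then
\begin{equation}\label{gradPi}
\nabla\Pi g=(\chi\Gamma)*\nabla\partial_i\partial_jg_{ij}+\nabla\partial_i\partial_j\bigl((1-\chi)\Gamma\bigr)*g_{ij}.
\end{equation}
Both kernels are integrable, and the second has integral zero.

\begin{example}[Mixing layers]
Let $u_0\in L^2_\uloc$ be divergence-free, with $u_0=U^\pm$ for $\pm x_3>1$, where $U^\pm$ are constant horizontal vectors. Choose a smooth horizontal field $v=V(x_3)$ equal to $U^\pm$ for $\pm x_3\ge1$. Then $v\cdot\nabla v=0$. Also $\nabla\Pi(v\otimes v)=0$, because only $i,j\in\{1,2\}$ contribute to \eqref{gradPi}. Thus $F=V''$. Both $F$ and $u_0-v$ belong to $L^2_\uloc$ and are supported in a slab, so they satisfy \eqref{unif}. Theorem~\ref{thm.back} gives a global solution.
\end{example}

\begin{example}[Decaying oscillation]
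Let $u_0\in L^2_\uloc$ be divergence-free, and suppose that
\[
\|u_0-(u_0)_{B(x,1)}\|_{L^2(B(x,1))}\to0\qquad\text{as }|x|\to\infty,
\]
where $(u_0)_B$ is the mean over $B$. The data of \cite{KT} lie in $E^2+L^3_\uloc$ and satisfy this with $L^1$ in place of $L^2$, so they are included by interpolation.

Take $v=\eta*u_0$, independent of time. Then $v$ is bounded, all its derivatives are bounded and vanish at infinity, and $u_0-v\in E^2$. By \eqref{gradPi} and dominated convergence, $\nabla\Pi(v\otimes v)$ also vanishes at infinity. Hence $F\in E^2$, and $v$ is a background flow. Theorem~\ref{thm.back} therefore applies to $u_0$, and to the sum of $u_0$ and any divergence-free element of $X$.
\end{example}

\end{document}
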